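# Kernels in perfect graphs with reversible edges: a simple algorithm and its limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kernels extend stable matchings from line graphs to arbitrary graphs. Boros and Gurvich proved that a perfect graph has a kernel whenever its edges are directed, in one or both ways, so that no clique contains a cycle of one-way arcs. Csáji recently showed that finding such a kernel is PPAD-hard.

Pass-Lanneau, Igarashi and Meunier solved the problem on claw-free perfect graphs when every edge has a single direction, and left the general claw-free case open. We settle it with a polynomial-time algorithm. Its main step uses two pointers and at most one pendant edge to turn each cobipartite part of the graph into one agent of a stable marriage instance.

We also prove that the problem lies in PPAD for all perfect graphs, which was known only when the maximal cliques are listed in the input. Finally, we show that it remains PPAD-complete on $K_{1,4}$-free perfect graphs, on comparability graphs, and on perfect graphs with no induced square or diamond.

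## 1 Introduction

A kernel of a digraph is an independent set that receives an arc from every other vertex. The vertices can be read as possible contracts, and an arc $a\to b$ as saying that $b$ conflicts with $a$ and overrules it. A kernel is then a conflict-free choice of contracts that justifies every rejection. The stable matchings of Gale and Shapley [16] are the kernels in line graphs of bipartite graphs [20], a fact that underlies Galvin's theorem on list edge colouring [17].

An edge may be directed both ways. This happens when an agent is indifferent between two contracts, or when two agents who share both contracts disagree about them. Such *reversible* edges are allowed in the theorem of Boros and Gurvich [5]. Unlike ties in stable marriage, they cannot always be resolved in advance.

**Literature review.** Aharoni and Holzman [2] derived the Boros–Gurvich theorem from Scarf's lemma. The complexity of finding the kernel was a long-standing question [14]. Pass-Lanneau, Igarashi and Meunier [24] gave polynomial algorithms for chordal graphs and for directed edge path graphs. The latter was recently applied to stable matchings in network hypergraphs [7].

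Their paper leaves two specific problems. First, its algorithm for claw-free perfect graphs excludes reversible edges, and the authors ask for the complexity when these are allowed. Second, they note that the general problem is not known to lie in any classical subclass of TFNP unless the cliques are bounded, as in [19].

Csáji [11] proved that the problem is PPAD-hard, even without reversible edges and on $K_4$-free graphs. He obtains PPAD-completeness when the maximal cliques are part of the input. A perfect graph can have exponentially many of them.

Our presentation draws on the work of Cseh and Matuschke on stable flows [12]. They handle a constraint on an edge by adding a *stub*, an edge to a terminal that is ranked next to the constrained edge, and then solving an ordinary instance. They also organize proposals and refusals by pointers that move in one direction only. We state our algorithm in similar terms, but use none of their theorems.

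**Our contribution and structure.** Section 2 contains the definitions.

- Section 3 gives a *polynomial algorithm for claw-free perfect graphs* with reversible edges. This settles the first problem of [24].
- Section 4 proves *membership in PPAD for all perfect graphs*. This settles the second problem and, together with [11], shows that the unrestricted problem is PPAD-complete.
- Section 5 shows that *claw-freeness cannot be relaxed to $K_{1,4}$-freeness*, unless PPAD is solvable in polynomial time. Hardness for perfect graphs as such is due to [11]. We give a reduction into narrower classes and classify the problem for every forbidden connected induced subgraph on four vertices.

## 2 Preliminaries

A graph is *perfect* if chromatic number and clique number agree on each induced subgraph. It is *$F$-free* if it has no induced copy of $F$. The *claw* is $K_{1,3}$, the *diamond* is $K_4$ minus an edge, and the *paw* is a triangle with a pendant edge. A *hole* is an induced cycle of length at least four.

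A *super-orientation* $D$ of a graph $G=(V,E)$ directs each edge in one or both ways. An arc is *one-way* if its reverse is absent. If all arcs are one-way, $D$ is an *orientation*. We say that $b$ *absorbs* $a$ if $a\to b$ is an arc, and we write $N^+(a)$ for the set of vertices absorbing $a$.

**Definition 1 (kernel, clique-acyclic).** A *kernel* is an independent set $K$ such that each vertex outside $K$ is absorbed by a vertex of $K$. A clique is *cyclic* if it contains a directed cycle of one-way arcs. A super-orientation with no cyclic clique is *clique-acyclic*.

Every kernel $K$ satisfies
$$a\in K\iff N^+(a)\cap K=\emptyset. \tag{1}$$
A clique that is not cyclic has a *ranking*, that is, a linear order $\succ$ such that $b$ absorbs $a$ whenever $b\succ a$. One is obtained by sorting the one-way arcs topologically.

**Theorem 1 (Boros, Gurvich [5]).** *Every clique-acyclic super-orientation of a perfect graph has a kernel.*

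Testing clique-acyclicity is coNP-complete [3], so we state the problem without a promise.

**Problem 1.** KERNEL
*Input:* A super-orientation of a perfect graph.
*Output:* A kernel or a cyclic clique.

**Example 1 (An edge that must stay reversible).** Take a reversible edge $x_1x_2$ and the one-way arcs
$$x_1\to y_1\to x_2\to e\to x_1,\qquad e\to f,\qquad y_2\to y_1 .$$
This is a clique-acyclic super-orientation of a claw-free perfect graph. Keeping only $x_2\to x_1$ makes $\{x_1,x_2,y_1\}$ cyclic. Keeping only $x_1\to x_2$ makes $\{x_1,x_2,e\}$ cyclic.

In a bipartite multigraph whose vertices strictly order their incident edges, a matching $M$ is *stable* if each edge outside $M$ has an end that is matched by a better edge. The Gale–Shapley algorithm finds one in polynomial time. We write $M(u)$ for the edge of $M$ at $u$.

## 3 A polynomial-time algorithm for claw-free perfect graphs

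Throughout this section, $D$ is clique-acyclic.

### 3.1 Problem simplification

An edge $xy$ is *flat* if it lies in no triangle. To *augment* it, replace $x$ and $y$ by nonempty cliques $X$ and $Y$. Join $X$ to all neighbours of $x$ other than $y$, join $Y$ to all neighbours of $y$ other than $x$, and add any nonempty set of edges between $X$ and $Y$. We call $(X,Y)$ an *augment*. An *augmentation* of a graph results from augmenting pairwise disjoint flat edges.

We use two known results in the form given in [24].

**Theorem 2 (Chvátal, Sbihi [9]; Maffray, Reed [21]).** *Let $G$ be an induced subgraph of a claw-free perfect graph that has no clique cutset. Then $G$ has independence number at most $9$, or it is an augmentation of the line graph of a bipartite multigraph. In the second case, such a representation can be found in polynomial time.*

**Theorem 3 ([24, Proposition 1]).** *Let $\mathcal D$ and $\mathcal D_0$ be classes of clique-acyclic super-orientations of perfect graphs, both closed under taking induced subdigraphs. Suppose that each member of $\mathcal D$ with no clique cutset lies in $\mathcal D_0$. If kernels can be found in polynomial time in $\mathcal D_0$, then the same holds in $\mathcal D$.*

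We may therefore concentrate on an augmentation $G$ of the line graph of a bipartite multigraph $B$.

Consider an augmented flat edge $xy$. If $x$ and $y$ are parallel in $B$, then by flatness they form a component of $B$, and we replace this component by a path with two edges. So we can write $x=uw$ and $y=vw$ with $u\ne v$. By flatness, $w$ has degree two. We call $w$ the *middle* of the augment.

The vertices of $B$ that are not middles are called *hubs*. Since the augmented edges are disjoint, $u$ and $v$ are hubs. Vertices of $G$ outside all augments are called *ordinary*. They are edges of $B$ between two hubs.

For a hub $h$, let $C_h$ be the set of vertices of $G$ that arise from edges of $B$ at $h$. Thus $X\subseteq C_u$ and $Y\subseteq C_v$. The definitions give the following.

**Observation 1.** *Each $C_h$ is a clique. Every edge of $G$ lies inside some $C_h$ or inside an augment.*

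### 3.2 Our algorithm

Fix a ranking $\succ_h$ of each $C_h$. It will serve as the preference list of $h$. It remains to find a preference list for each middle.

For orientations, [24] shrinks each augment to at most three vertices, of which the third acts as a pendant edge. That argument uses the transitivity of triangles, which fails with reversible edges. We build a longer list instead, and we let each entry $z$ stand for a possibly different vertex $\varphi(z)$, its *representative*.

**Pointers.** Consider an augment with hubs $u,v$ and middle $w$. List $X$ as $x_1\succ_u x_2\succ_u\cdots$ and $Y$ as $y_1\succ_v y_2\succ_v\cdots$. Let $X_i$ consist of the first $i$ vertices of $X$, or all of $X$ if $i>|X|$. Define $Y_j$ likewise.

Two pointers $i$ and $j$ run down these lists. If a single vertex absorbs the rest of $X_i\cup Y_j$, the pointer on the opposite side advances. To *push* a vertex means to put it at the top of the current list of $w$.

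**Algorithm 1** (Transforming an augment)

1. Set $i:=1$, $j:=1$, $s_X:=x_1$ and $s_Y:=y_1$.
2. While $i\le|X|$, $j\le |Y|$ and $D[X_i\cup Y_j]$ has a one-vertex kernel $\{s\}$:
   - if $s\in X$, push $y_j$ and set $\varphi(y_j):=s_Y$, $s_X:=s$, $j:=j+1$;
   - otherwise, push $x_i$ and set $\varphi(x_i):=s_X$, $s_Y:=s$, $i:=i+1$.
3. If $j\le|Y|$, push $y_j$ and set $\varphi(y_j):=s_Y$.
4. If $i\le|X|$, push $x_i$ and set $\varphi(x_i):=s_X$.
5. If $i\le|X|$ and $j\le|Y|$, find a kernel $\{x^*,y^*\}$ of $D[X_i\cup Y_j]$ with $x^*\in X_i$ and $y^*\in Y_j$. Create a *stub* $\sigma$, an edge from $v$ to a new vertex, and insert it directly below $y_j$ in $\succ_v$.

The kernel in Step 5 exists. Theorem 1 provides some kernel, it has at most one vertex in each of the two cliques, and the loop stopped because there is no one-vertex kernel. We find it by trying all pairs.

**The marriage instance.** Run Algorithm 1 on every augment. Form $B'$ from $B$ as follows. Keep the ordinary edges. Replace $x$ by one $uw$-edge for each pushed vertex of $X$, and replace $y$ by one $vw$-edge for each pushed vertex of $Y$. Add the stubs. Then $B'$ is bipartite and has strict preferences. Compute a stable matching $M$ of $B'$.

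**Reading off the kernel.** The output $K$ contains the ordinary edges of $M$. An augment whose stub lies in $M$ contributes $x^*$ and $y^*$. Any other augment contributes $\varphi(M(w))$ if its middle $w$ is matched, and nothing otherwise.

### 3.3 Example run of the algorithm

In Example 1, $B$ is a path with edges $f,e,x,y$, and the augment is $(\{x_1,x_2\},\{y_1,y_2\})$. We have $x_1\succ_u e\succ_u x_2$ and $y_1\succ_v y_2$.

At $(i,j)=(1,1)$ the kernel is $\{y_1\}$, so $x_1$ is pushed. At $(2,1)$ the kernel is $\{x_2\}$, so $y_1$ is pushed. At $(2,2)$ there is no one-vertex kernel. We push $y_2$ with $\varphi(y_2)=y_1$, push $x_2$, and create a stub with $\{x^*,y^*\}=\{x_2,y_2\}$.

The middle now has the list $x_2,y_2,y_1,x_1$, best first. The matching $\{f,x_2,\sigma\}$ is stable, and it yields the kernel $\{f,x_2,y_2\}$.

### 3.4 Analysis

Whenever an augment has a stub, we write $\bar x$ and $\bar y$ for the vertices pushed in Steps 4 and 3. They are the first and second choice of the middle.

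**Lemma 1.** *Let $z$ be a pushed vertex. Then $\varphi(z)$ lies on the same side of the augment as $z$, and its hub ranks it at least as high as $z$. Every vertex pushed before $z$ equals $\varphi(z)$ or is absorbed by it, with the possible exception of $\bar y$.*

*Proof.* We claim that the following invariants hold whenever the loop condition is tested.

1. The pushed vertices are those of $X_{i-1}\cup Y_{j-1}$.
2. The vertex $s_X$ lies in $X_i$ and absorbs all other vertices of $X\cup Y_{j-1}$.
3. The vertex $s_Y$ lies in $Y_j$ and absorbs all other vertices of $Y\cup X_{i-1}$.

They hold initially, by the definition of a ranking. Consider an iteration with $s\in X$. The vertex $s$ absorbs the rest of $X_i\cup Y_j$. It also absorbs $X\setminus X_i$, since it is ranked above these vertices. So Invariant 2 holds after $j$ is increased, and the other two are clearly preserved. The case $s\in Y$ is symmetric.

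The invariants give the lemma for every push in Steps 2 and 3. In Step 4, the only earlier vertex that they do not cover is one pushed in Step 3. If both steps push a vertex, there is a stub, and that vertex is $\bar y$. ∎

**Lemma 2.** *If a hub $h$ is unmatched, then $K\cap C_h=\emptyset$. Otherwise $K\cap C_h$ consists of one vertex, which $h$ ranks at least as high as $M(h)$.*

*Proof.* Suppose that a stub $\sigma$ lies in $M$. Its hub $v$ prefers $\bar y$ to $\sigma$, so by stability the middle has an edge better than $\bar y$. Hence $\bar x\in M$. In this case $K$ replaces $\bar x$ by $x^*\succeq_u\bar x$, and $\sigma$ by $y^*\succeq_v\bar y\succ_v\sigma$.

Every other edge of $M$ is kept or replaced by its representative. By Lemma 1, each edge of $M$ therefore yields exactly one vertex of $K$, which belongs to the same hubs and is ranked at least as high there. ∎

**Lemma 3.** *The set $K$ is a kernel of $D$.*

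*Proof.* By Lemma 2, $K$ has at most one vertex in each $C_h$. If it has two vertices in an augment, these are the nonadjacent vertices $x^*$ and $y^*$. So $K$ is independent by Observation 1.

Let $z\notin K$. Call $z$ *settled* if $z\in C_h$ and $M(h)\succeq_h z$ for some matched hub $h$. By Lemma 2 and the definition of a ranking, $K$ absorbs every settled vertex. If $z$ is ordinary, it is settled because $M$ is stable.

Now let $z$ belong to an augment. If the stub of this augment lies in $M$, then $\{x^*,y^*\}\subseteq K$. For the final values of $i$ and $j$, this pair absorbs the rest of $X_i\cup Y_j$ as a kernel, and all later vertices through the rankings. So assume that the augment has no stub in $M$. There are three cases.

1. *There is a stub, and $z\in Y$ satisfies $\bar y\succeq_v z$.* The other end of the stub is unmatched, so stability gives $M(v)\succ_v\sigma$. As $\sigma$ is directly below $\bar y$, we get $M(v)\succeq_v\bar y$. Thus $z$ is settled.

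2. *Case 1 does not apply, and $z$ was never pushed.* If $z\in X$, then Step 4 pushed a vertex of $X$. If $z\in Y$, there is no stub, so the last push was in Step 3. In both situations, the first choice $z'$ of the middle lies on the same side as $z$, and their hub $h$ ranks $z'$ above $z$. Stability gives $M(h)\succeq_h z'$, so $z$ is settled.

3. *Case 1 does not apply, and $z$ was pushed.* Then $z$ is an edge of $B'$ other than $\bar y$. If $z$ is not settled, stability implies that the middle $w$ prefers $M(w)$ to $z$. So $z$ was pushed before $M(w)$. By Lemma 1, it is absorbed by $\varphi(M(w))\in K$. ∎

**Theorem 4.** *A kernel of a clique-acyclic super-orientation of a claw-free perfect graph can be found in polynomial time.*

*Proof.* Let $\mathcal D$ be the class of these digraphs. Let $\mathcal D_0$ consist of the induced subdigraphs of those members that have no clique cutset. By Theorem 3, it suffices to treat $\mathcal D_0$.

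First test all sets of at most nine vertices. If none is a kernel, then by Theorem 1 the independence number exceeds nine, and Theorem 2 provides $B$ and the augments. Each iteration of Algorithm 1 advances a pointer and takes $O(|V|^2)$ time, so $B'$ is built in $O(|V|^3)$ time. One run of the Gale–Shapley algorithm then gives a kernel, by Lemma 3. ∎

## 4 Kernels in arbitrary perfect graphs

The route through Scarf's lemma uses one matrix row for each maximal clique. We avoid this matrix by working with a map that has one coordinate per vertex. We rely on three known facts.

- In a perfect graph, a clique and an independent set of maximum weight can be found in polynomial time [18].
- In a perfect graph, a vector $y\ge0$ with $y(Q)\le1$ for every clique $Q$ is a convex combination of incidence vectors of independent sets [8].
- Suppose that each instance describes a map $F:[0,1]^n\to[0,1]^n$ that can be evaluated at rational points in polynomial time and has a polynomially bounded Lipschitz constant. Then finding a rational $x$ with $\|F(x)-x\|_\infty\le\varepsilon$, for a given rational $\varepsilon>0$, is in PPAD [15, 23].

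Let $n=|V|$. For $x\in[0,1]^V$, let $\omega_v(x)$ be the maximum of $x(Q)$ over all cliques $Q\subseteq N^+(v)$, including the empty one. Define
$$F_v(x)=\max\{0,\,1-\omega_v(x)\},\qquad \varepsilon=\frac1{4n^2}.$$
For clique-acyclic $D$, the fixed points of $F$ are strong fractional kernels in the sense of [2]. The next lemma is an approximate and algorithmic form of the averaging argument used there.

**Lemma 4.** *Given a rational $x$ with $\|F(x)-x\|_\infty\le\varepsilon$, a kernel or a cyclic clique can be found in polynomial time.*

*Proof.* Let $U=\{v:x_v>\varepsilon\}$, and compute a clique $Q\subseteq U$ of maximum $x$-weight.

Suppose first that $x(Q)>1+\varepsilon$. Assume that some $v\in Q$ is absorbed by all other vertices of $Q$. Since $F_v(x)\ge x_v-\varepsilon>0$, we get
$$x_v-\varepsilon\le F_v(x)=1-\omega_v(x)\le 1-x(Q\setminus\{v\}),$$
a contradiction. So $Q$ has no ranking, and we return it as a cyclic clique.

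Now suppose that $x(Q)\le1+\varepsilon$. Put $y_v=x_v/(1+\varepsilon)$ for $v\in U$, and $y_v=0$ otherwise. Then $y$ satisfies all clique inequalities, so it is a convex combination of independent sets.

For each $v$, compute a clique attaining $\omega_v(x)$ and add $v$ to it. Call the resulting clique $Q_v$. We have $x(Q_v)\ge F_v(x)-\varepsilon+\omega_v(x)\ge1-\varepsilon$, and hence
$$y(Q_v)\ge\frac{1-(n+1)\varepsilon}{1+\varepsilon}\ge 1-(n+2)\varepsilon .$$
Since $n(n+2)\varepsilon<1$, it follows that $\sum_v y(Q_v)>n-1$.

Give each vertex $a$ the weight $|\{v:a\in Q_v\}|$, and compute an independent set $K$ of maximum weight. By the convex decomposition of $y$, its weight $\sum_v|K\cap Q_v|$ exceeds $n-1$. Each term is $0$ or $1$, so $K$ meets every $Q_v$. As $Q_v\subseteq\{v\}\cup N^+(v)$, the set $K$ is a kernel. ∎

**Theorem 5.** *KERNEL is in PPAD.*

*Proof.* The map $F$ is $n$-Lipschitz in the maximum norm. It can be evaluated by $n$ maximum weight clique computations in induced subgraphs of $G$. So finding an $\varepsilon$-approximate fixed point is in PPAD, and Lemma 4 reduces KERNEL to this task. ∎

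## 5 Hard classes of perfect graphs

### 5.1 Problem definition

**Problem 2.** PURE-CIRCUIT
*Input:* A set of nodes and a set of gates. Each gate involves three distinct nodes $u,v,w$, and each node is an output of exactly one gate.
*Output:* A value in $\{0,1,\bot\}$ for each node, subject to the following conditions.

- A NOR gate has inputs $u,v$ and output $w$. If both inputs are $0$, then $w$ is $1$. If some input is $1$, then $w$ is $0$.
- A PURIFY gate has input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If $u$ is in $\{0,1\}$, then both outputs equal $u$.

**Theorem 6 (Deligkas, Fearnley, Hollender, Melissourgos [13]).** *PURE-CIRCUIT is PPAD-complete.*

We may assume that each node is an input of at most one gate. Otherwise, attach a binary tree of PURIFY gates to the node and let each reading gate use its own leaf. The tree copies the values $0$ and $1$, so any solution restricts to a solution of the original instance.

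### 5.2 Ears and switches

Let $H$ be an orientation of a bipartite graph with black and white vertices, and fix an odd integer $r\ge1$. An *ear* on a directed path $p\to z\to q$ of $H$ consists of new vertices $e_1,\dots,e_r$ and the arcs
$$q\to e_1\to\cdots\to e_r\to p,\qquad z\to e_1,\qquad e_r\to z .$$
For $r=1$, the edge $ze_1$ is reversible.

**Lemma 5.** *Let $D$ arise from $H$ by adding ears on edge-disjoint paths, and let $G$ be its underlying graph. Then $D$ is clique-acyclic, and $G$ is perfect and $K_4$-free. Moreover:*

1. *If $r=1$, then $G$ is a comparability graph.*
2. *If $r=5$ and $H$ has no undirected $4$-cycle, then $D$ is an orientation and $G$ is diamond-free and $C_4$-free.*

*Proof.* The only triangles are the sets $\{z,q,e_1\}$ and $\{p,z,e_r\}$. Neither is cyclic, and neither extends to a $K_4$.

Let $r=1$. Place the white vertices on level $0$, the ear vertices on level $1$ and the black vertices on level $2$. Direct all edges of $G$ upwards. A directed path with two edges has an ear vertex in its middle, and its ends are $z$ and one of $p,q$. These are adjacent, so the orientation is transitive. Thus $G$ is a comparability graph, and in particular perfect.

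Let $r\ge3$. Then all arcs are one-way. No edge lies in two triangles, so there is no diamond. A hole through $e_1$ must use $e_2$, because $z$ and $q$ are adjacent. Likewise, a hole through $e_r$ uses $e_{r-1}$. So a hole that meets an ear contains all of it and has length at least $r+1$. This proves Statement 2.

If such a hole contains $z$, it is $z,e_1,\dots,e_r$, which has even length. Otherwise it traverses $q,e_1,\dots,e_r,p$, a path of even length between vertices of the same colour. Since $H$ is bipartite, all holes are therefore even.

It follows that every triangle-free induced subgraph is bipartite. Also, $G$ is $3$-colourable: give the vertices $e_i$ with odd $i$ a third colour, and make the other ear vertices white. Hence $G$ is perfect. ∎

For any kernel $K$, applying (1) along an ear gives
$$e_1\in K\iff p\notin K\text{ and }z\notin K. \tag{2}$$
We call the ear a *switch* if $q$ is the only out-neighbour of $z$ in $H$. Within a switch, only $z$ absorbs $p$, and only $e_1$ absorbs $q$.

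**Lemma 6.** *A kernel contains both ends $p,q$ of a switch or neither. If it contains neither, then it contains exactly one of $z$ and $e_1$.*

*Proof.* If $p\in K$, then $z\notin K$, and $e_1\notin K$ by (2). So $z$ must be absorbed by $q\in K$. If $q\in K$, then $z,e_1\notin K$, and (2) gives $p\in K$. The last statement follows from (2). ∎

The ends of a switch resemble two stubs on opposite sides of a preference cycle, where using one forces the use of the other. Such an interaction of stubs appears as an obstacle in [12, Section 4.3]. We use switches to keep a whole chain of vertices out of every kernel.

### 5.3 The reduction

**Theorem 7.** *KERNEL is PPAD-complete on clique-acyclic inputs whose underlying graph is perfect, $K_{1,4}$-free, $K_4$-free and of maximum degree at most $6$. This remains true under either one of the following further restrictions:*

1. *the graph is a comparability graph;*
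2. *no edge is reversible, and the graph is diamond-free and $C_4$-free.*

*Proof.* Membership is Theorem 5. For hardness, take an instance of PURE-CIRCUIT.

We use the standard dual-rail encoding. Each node $u$ gets two black vertices $u^0$ and $u^1$. A kernel $K$ gives $u$ the value $b\in\{0,1\}$ if $K\cap\{u^0,u^1\}=\{u^b\}$, and the value $\bot$ otherwise.

A *wire* is a directed path with new inner vertices. By (1), membership in $K$ alternates from its second vertex to its last.

*NOR gates.* Add wires of length $6$ from $w^1$ to $u^0$ and to $v^0$. Add a white vertex $m$, the arc $w^0\to m$, and wires of length $5$ from $m$ to $u^1$ and to $v^1$.

*PURIFY gates.* Add white *guards* $g_0,\dots,g_4$ and black vertices $t,c_0,c_1$. Add the four paths
$$g_0\to v^0\to g_1,\qquad g_2\to v^1\to g_1,\qquad g_2\to w^0\to g_3,\qquad g_4\to w^1\to g_3,$$
each with an ear. These ears are switches, and the $j$-th one joins $g_{j-1}$ and $g_j$. Add also the paths
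$$c_0\to g_0\to t,\qquad c_1\to g_4\to t,$$
each with an ear, and call the first vertices of these two ears $a_0$ and $a_1$. Finally, add wires of length $6$ from $c_0$ to $u^0$ and from $c_1$ to $u^1$.

Without the ears, the graph is bipartite. Each of its cycles contains a wire or is the $10$-cycle through the guards of one gate, so there is no $4$-cycle. The ears lie on edge-disjoint paths. Thus Lemma 5 applies, with $r=1$ for the first restriction and $r=5$ for the second.

At most one wire ends in each vertex $u^b$. By inspection, every vertex then lies in at most three maximal cliques, each of size at most three. So the graph is $K_{1,4}$-free and has maximum degree at most $6$.

Let $K$ be any kernel.

**Claim.** *Every NOR gate is satisfied.*

By (1), $w^1\in K$ if and only if both $u^0$ and $v^0$ are in $K$. Also, $w^0\in K$ if and only if $u^1$ or $v^1$ is in $K$. Both conditions of the gate follow. ∎

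**Claim.** *Every PURIFY gate is satisfied.*

By Lemma 6, $K$ contains all five guards or none. If it contains all, then $t,a_0,a_1\notin K$, since each is adjacent to $g_0$ or $g_4$. This contradicts $N^+(t)=\{a_0,a_1\}$. So no guard lies in $K$.

By Lemma 6 again, $K$ absorbs exactly one guard within each switch. Say that switch $j$ points *left* if this guard is $g_{j-1}$, and *right* otherwise. For $1\le j\le3$, the guard $g_j$ has out-neighbours only in switches $j$ and $j+1$. So if switch $j$ points left, then switch $j+1$ does too. Hence, for some $h$, the first $h$ switches point right and the others point left.

Now $v^0\in K$ exactly when switch 1 points left, and $v^1\in K$ exactly when switch 2 points right. The same holds for $w^0,w^1$ and switches 3 and 4. This gives the following values.

| $h$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $(v,w)$ | $(0,0)$ | $(\bot,0)$ | $(1,0)$ | $(1,\bot)$ | $(1,1)$ |

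In particular, at least one output is in $\{0,1\}$.

As no guard is in $K$, we have $c_b\in K$ if and only if $u^b\in K$. By (2), $a_b\in K$ if and only if $u^b\notin K$. Suppose that $u$ has value $0$. Then $a_0\notin K$ and $a_1\in K$, so $t\notin K$. Since $N^+(g_0)=\{v^0,t,a_0\}$, we get $v^0\in K$ and $h=0$. If $u$ has value $1$, the same argument at $g_4$ gives $w^1\in K$ and $h=4$. ∎

Every kernel thus yields a solution of the circuit. The construction takes polynomial time, so the theorem follows from Theorem 6. ∎

Reversible edges are needed for the first restriction, since clique-acyclic orientations of comparability graphs admit a polynomial algorithm [1, 6].

### 5.4 One forbidden subgraph

**Corollary 1.** *Let $F$ be a connected graph on four vertices. Finding a kernel in a clique-acyclic super-orientation of an $F$-free perfect graph takes polynomial time if $F$ is the claw, the path $P_4$ or the paw. It is PPAD-complete otherwise.*

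*Proof.* The remaining graphs are $C_4$, the diamond and $K_4$. They are covered by Theorem 7, and $K_4$ already by [11]. The claw is covered by Theorem 4.

For $P_4$ we use the argument of Blidia, Duchet and Maffray [4]. In a $P_4$-free graph, every maximal clique meets every maximal independent set [10]. Let $v$ be last in a ranking of a maximal clique $Q$, and recursively find a kernel $K$ of $D-v$. If $v$ has no neighbour in $K$, then $K\cup\{v\}$ is a kernel. Otherwise $K$ is a maximal independent set of $G$. It then meets $Q$ and absorbs $v$.

Each component of a paw-free graph is triangle-free or complete multipartite [22]. A perfect triangle-free component is bipartite, so Richardson's algorithm for digraphs without odd directed cycles applies [25]. A complete multipartite component is $P_4$-free. ∎

## 6 Conclusion and open problems

We obtained three results on kernels in clique-acyclic super-orientations of perfect graphs:

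1. a polynomial algorithm for claw-free graphs;
2. membership in PPAD without a list of the maximal cliques;
3. PPAD-completeness for $K_{1,4}$-free, comparability, square-free and diamond-free graphs.

Our reduction does not preserve planarity, and we do not know the complexity for planar perfect graphs. We also could not decide the case of the complete join of two bipartite graphs. There the two parts meet in sets that are not cliques, so no single ranking is available to guide the pointers.
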